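\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\FF{{\mathbb F}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\fG{{\mathfrak G}}
\def\fd{{\mathfrak d}}
\def\fn{{\mathfrak n}}
\def\fo{{\mathfrak o}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

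\title[On deciding commutation relations]{On deciding commutation relations of ordinary differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is easy to check whether two given differential operators commute. It is less clear how to decide whether a given operator $L$ commutes with anything besides the polynomials in~$L$. We give an algorithm that computes the centralizer of $L$ when its coefficients are algebraic, elliptic, abelian or elementary functions. For coefficients on an algebraic curve, we also decide whether $[L,P]=cP$ has a nonzero solution, with both the order of $P$ and the constant $c\neq0$ unknown. It follows that Dixmier's partition of the first Weyl algebra is decidable.
\end{abstract}

\subjclass[2020]{12H05, 13N10, 16S32, 68W30}

\maketitle

\section{Introduction}

\subsection{The centralizer problem and our contribution}
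Let $(K,\partial)$ be a differential field with field of constants $C=\Qbar$, and let $\cD=K\langle\partial\rangle$ be its ring of linear differential operators. The \emph{centralizer} $Z(L)$ of an operator $L\in\cD$ of positive order consists of the $P\in\cD$ with $[L,P]=0$. It is called \emph{trivial} if it equals $C[L]$. Since Burchnall and Chaundy~\cite{BC}, operators with a nontrivial centralizer have been studied through their spectral curves. They include the Schr\"odinger operators with finite-gap potentials.

Recognizing these operators is an old difficulty. In their recent work on centralizers of ordinary differential operators (ODOs), Jim\'enez-Pastor and Rueda describe the situation as follows~\cite[\S1]{JR}:
\begin{quote}
\emph{``It is a non trivial problem to determine if a given ODO $L$ has a trivial centralizer and there are no algorithms for this task.''}
\end{quote}
Their algorithm takes as part of its input the least order of an element of $Z(L)\setminus C[L]$. It is guaranteed to return all of $Z(L)$ when this order is prime to that of~$L$. The same assumptions are made in the sequel~\cite{JR2}.

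We give three algorithms. The first (Theorem~\ref{thm:C}) computes $Z(L)$ from $L$ alone. It applies to function fields of curves with an arbitrary derivation, to fields of abelian functions, and to elementary extensions of~$C(x)$. The second (Theorem~\ref{thm:E}) computes all eigenvalues of $\ad L=[L,\cdot\,]$ when $K$ is the function field of a curve. The third (Theorem~\ref{thm:W}) determines the Dixmier class of any element of the Weyl algebra $A_1=C[x]\langle\partial\rangle$.

The first algorithm is a short deduction from known results. Most of our work goes into the second, which is of theoretical interest only. We do not settle the centralizer problem over arbitrary fields of differentially algebraic functions.

\subsection{Two difficulties}\label{ssec:difficulties}
The first difficulty is that the order of a commuting operator is not bounded in terms of the order of $L$ and the degrees of its coefficients. For instance, $\partial^2-g(g+1)/x^2$ has a nontrivial centralizer for every integer $g\geq0$, but its first nontrivial element has order $2g+1$ (Example~\ref{ex:bessel}). Here the missing bound can be read from local exponents.

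For the eigenvalues of $\ad L$, local information is not enough. Let $z$ be a point of order $m>1$ on an elliptic curve with origin $o$, and let $y$ be a function with divisor $m(z)-m(o)$. Let $L=\partial$ be the derivation dual to the form $\eta=dy/(my)$. Then $c$ is an eigenvalue of $\ad L$ exactly when $c\eta$ is a logarithmic differential, that is, when $c\in m\Z$. Yet $\eta$ has two simple poles with residues $\pm1$ for every~$m$. Thus the case of order one already contains Abel's problem on integration by logarithms. Risch~\cite{Risch} solved that problem by bounding the torsion of a Jacobian through reduction modulo primes. In higher order, line bundles are replaced by vector bundles with connection, and there is no group law to work with.

\subsection{Related problems}\label{ssec:related}
Put
\[
N(L)=\bigcup_{j\geq1}\ker(\ad L)^j,\qquad
\Ev(L)=\{c\in C\mid [L,P]=cP\text{ for some }P\neq0\}.
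\]
An eigenvector with eigenvalue $c\ne0$ is a \emph{ladder operator} of \emph{step}~$c$. We consider the following problems.
\begin{enumerate}
\item[{\bf (C)}] Compute a basis of the $C[L]$-module $Z(L)$.
\item[{\bf (D)}] Given $L_1$, decide whether $L_1P=PL$ for some $P\neq0$, that is, whether $L_1$ is a Darboux transform of $L$ of any order.
\item[{\bf (N)}] Decide whether $N(L)\neq Z(L)$.
\item[{\bf (E)}] Compute $\Ev(L)$.
\end{enumerate}

For $u\in A_1\setminus C$, define $Z(u)$ and $N(u)$ inside $A_1$, and let $D(u)$ be the sum of the eigenspaces of $\ad u$ in~$A_1$. Dixmier~\cite{Dixmier} proved that $u$ lies in exactly one of five classes:
\begin{gather*}
\Delta_1:\ N(u)=A_1,\qquad \Delta_2:\ Z(u)\neq N(u)\neq A_1,\\
\Delta_3:\ D(u)=A_1,\qquad \Delta_4:\ Z(u)\neq D(u)\neq A_1,\qquad
\Delta_5:\ N(u)=D(u)=Z(u).
\end{gather*}
This leads to a last problem.
\begin{enumerate}
\item[{\bf (W)}] Given $u\in A_1\setminus C$, find its class.
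\end{enumerate}

\subsection{Some history}
Amitsur~\cite{Amitsur} proved that $Z(L)$ is commutative and is a free $C[L]$-module of finite rank. Criteria for nontriviality are known for special families. For instance, Gesztesy and Weikard~\cite{GW} characterized the elliptic finite-gap potentials by the meromorphy of their eigenfunctions. In~$A_1$, Previato, Rueda and Zurro~\cite{PRZ} obtained necessary conditions for membership in a centralizer, and a construction of generators in order four from a given commuting operator.

The work closest to Section~\ref{sec:C} is that of Braverman, Etingof and Gaitsgory~\cite{BEG}. They showed that the eigenvalue problem with a generic eigenvalue defines a simple $D$-module, whose endomorphism ring is the field of fractions of the centralizer. On the algorithmic side, the computation of endomorphisms through rational solutions of an auxiliary system is the eigenring method of Singer~\cite{Singer96}. Our solution of {\bf (C)}, {\bf (D)} and {\bf (N)} combines these two ideas.

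Concerning {\bf (E)} and {\bf (W)}, the eigenvalues of $\ad u$ on $A_1$ are known to form a cyclic group~\cite{Joseph}. Bavula~\cite{Bavula} determined the class of every homogeneous element of~$A_1$, and Zhang~\cite{Zhang} gave sufficient conditions for $[u,y]=1$ to have no solution. Ladder operators of prescribed order are used to construct superintegrable systems, see~\cite{MSW}. We know of no earlier decision procedure for {\bf (W)}, nor for {\bf (E)} beyond order one.

Our solution of {\bf (E)} borrows the use of two primes from the torsion bound in integration theory~\cite{Risch}. The changes of lattice in Section~\ref{ssec:lattices} are Schlesinger transformations~\cite{JM}. The lifting argument of Section~\ref{ssec:lifting} is modelled on the usual way of bounding periods in $p$-adic dynamics, as in~\cite{Fakhruddin}.

\section{Solving problems {\bf (C)}, {\bf (D)} and {\bf (N)}}\label{sec:C}

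Throughout, $L$ has order $n\geq1$, $\lambda$ is an indeterminate with $\lambda'=0$, and $F=C(\lambda)$.

\subsection{Properties of \texorpdfstring{$L-\lambda$}{L-lambda}}
Let $\lambda$ act on $\cD$ by \emph{right} multiplication by~$L$. This commutes with left multiplications. So $\cD$ is a left module over $K[\lambda]\langle\partial\rangle$, and
\begin{equation}\label{eq:action}
(L_1-\lambda)\cdot P=L_1P-PL\qquad(L_1,P\in\cD).
\end{equation}
By Euclidean division, $1,\partial,\dots,\partial^{n-1}$ is a basis of $\cD$ over $K[\lambda]$. Set
\[
M=K(\lambda)\otimes_{K[\lambda]}\cD
=K(\lambda)\langle\partial\rangle/K(\lambda)\langle\partial\rangle(L-\lambda).
\]
In this basis $\partial$ acts by $y\mapsto y'+Ay$, where $A\in\Mat_n(K[\lambda])$ is the companion matrix of $L-\lambda$.

Parts (1) and (3) below are versions of \cite[\S1.6, \S2.2]{BEG}. We include the proofs, which are short for ordinary operators.

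\begin{proposition}\label{prop:M}
The following statements hold.
\begin{enumerate}
\item The differential module $M$ is simple.
\item If $B\in\Mat_m(K[\lambda])$, every solution of $Y'=BY$ in $K(\lambda)^m$ has a denominator in~$C[\lambda]$.
\item The ring $\End(M)$ is the field $F\otimes_{C[\lambda]}Z(L)$, a finite extension of~$F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A nonzero submodule of $M$ meets $\cD$ in a nonzero left ideal, which has finite codimension over~$K$. This ideal is also a $K[\lambda]$-submodule, so its rank is~$n$.

(2) Let $q\in K[\lambda]\setminus C[\lambda]$ be monic and irreducible. Then $q'$ is nonzero and has smaller degree than~$q$. A pole of $Y$ of order $j\geq1$ at $q$ would give $Y'$ a pole of order $j+1$, which $BY$ cannot have.

(3) An endomorphism is given by the image $P$ of $1$, subject to $(L-\lambda)\cdot P=0$. This is a system as in (2) for the coordinates of $P,\partial P,\dots,\partial^{n-1}P$. Hence $f(\lambda)P\in\cD$ for some nonzero $f\in C[\lambda]$, and $f(\lambda)P\in Z(L)$ by~\eqref{eq:action}. Finally, $Z(L)$ is a commutative domain of finite rank over $C[L]$ by Amitsur's theorem.
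\end{proof}

Since $F\cdot1\cap\cD=C[L]$, the centralizer is trivial if and only if $\End(M)=F$.

\begin{exa}\label{ex:bessel}
Let $L=\partial^2-v$ and $P=y_0+y_1\partial\in M$. The equation $(L-\lambda)\cdot P=0$ reads
\[
2y_0'+y_1''=0,\qquad y_1'''-4(v+\lambda)y_1'-2v'y_1=0.
\]
Take $v=\alpha/x^2$. A rational solution is a Laurent polynomial $y_1=\sum c_mx^m$ with
\[
(m-1)(m^2-2m-4\alpha)\,c_m=4\lambda(m-2)\,c_{m-2}.
\]
The highest exponent in a parity class must be $0$, so only even exponents occur. If the lowest is $-2g$, then $\alpha=g(g+1)$. In this case the primitive solution has degree $g$ in $\lambda$ and gives an operator of order $2g+1$. For $g=1$ we find $y_1=\lambda-x^{-2}$ and $y_0=-x^{-3}$, so that
\[
P=\partial L-x^{-2}\partial-x^{-3}=\partial^3-3x^{-2}\partial+3x^{-3}.
\]
\end{exa}

\subsection{Admissible fields}
\begin{definition}
A differential field $K$, finitely generated over its field of constants $C$, is \emph{admissible} if there is an algorithm that, given $B\in\Mat_m(K[\lambda])$, returns an $F$-basis of the solutions of $Y'=BY$ in~$K(\lambda)^m$.
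\end{definition}

Singer~\cite{Singer91} showed how to compute the solutions in the coefficient field of a linear differential equation in two cases: over an elementary extension of a field of rational functions, and over an algebraic extension of a transcendental Liouvillian extension of such a field. Applied with constants $k(\lambda)$, where $k$ is a number field of definition, his theorem shows that these extensions of $C(x)$ are admissible.

Further examples come from geometry. Let $K=C(V)$ with $V$ smooth and projective. Along a prime divisor $W$ with local equation $t$, write $\partial=g\delta$, where $g\in K$ and the vector field $\delta$ is regular and nonzero at the generic point of~$W$. We call $W$ \emph{tangent} if $\delta t$ vanishes on~$W$.

\begin{proposition}\label{prop:admissible}
If $V$ has no tangent prime divisor, then $K$ is admissible. This applies to curves with any nonzero derivation, and to abelian varieties with an invariant derivation whose field of constants is~$C$.
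\end{proposition}

\begin{proof}
This is the classical argument with indicial polynomials. By Proposition~\ref{prop:M}(2), it suffices to find the solutions in $K[\lambda]^m$. Each coordinate $y$ satisfies a computable nonzero scalar equation over~$K(\lambda)$. Along $W$, write it as $\sum b_i\delta^iy=0$. Extend $\ord_W$ to $K(\lambda)$ by taking, on polynomials, the least order of a coefficient. If $\ord_Wy=j$, then
\[
\delta^iy=j(j-1)\cdots(j-i+1)\,(\delta t/t)^i\,y+(\text{terms of order}>j-i).
\]
As $\delta t$ is a unit, the indices $i$ minimizing $\ord_Wb_i-i$ give a nonzero polynomial equation for~$j$. Outside a computable finite set of divisors, we may take $\delta=\partial$ and a monic equation with regular coefficients, and then $j\geq0$. So the coefficients of $y$ lie in $H^0(V,\cO(\Gamma))$ for a computable divisor~$\Gamma$. What remains is linear algebra over~$F$.

On a curve no point is tangent. On an abelian variety, a tangent divisor is stable under the smallest algebraic subgroup whose Lie algebra contains~$\partial$. If the constants are $C$, that subgroup is the whole variety.
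\end{proof}

\subsection{An algorithm for problems {\bf (C)}, {\bf (D)} and {\bf (N)}}
For $L_1$ of positive order and $j\geq1$, put
\[
\mathcal S_j(L_1,L)=\{P\in\cD\mid (L_1-\lambda)^j\cdot P=0\}.
\]

\begin{algorithm}[ht]
\caption{Commuting and intertwining operators}\label{algo:C}
\begin{algorithmic}[1]
\Require $L,L_1\in K\langle\partial\rangle$ of positive order, with $K$ admissible; $j\geq1$.
\Ensure A basis of the right $C[L]$-module $\mathcal S_j(L_1,L)$.
\State compute an $F$-basis $P_1,\dots,P_r$ of the kernel of $(L_1-\lambda)^j$ in $M$
\State clear denominators in $C[\lambda]$, so that each $P_i$ lies in $K[\lambda]^n$
\State compute a $C$-basis $w_1,\dots,w_d$ of the span of their coefficients in $K$
\State let $J\in\Mat_{nd\times r}(C[\lambda])$ be the matrix of the $P_i$ in the family $(w_k\partial^l)$
\State compute a Smith form $J=J_1\Sigma J_2$, with $J_1$ and $J_2$ unimodular
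\State \Return the operators given by the first $r$ columns of $J_1$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:C}
Algorithm~\ref{algo:C} is correct. Over an admissible field, it solves problems {\bf (C)}, {\bf (D)} and {\bf (N)}, and decides whether a given $c$ lies in~$\Ev(L)$.
\end{theorem}

\begin{proof}
The leading coefficient of $(L_1-\lambda)^j$ lies in~$K$. So the equation in line~1 is a first-order system over $K[\lambda]$ for the coordinates of $P,\partial P,\partial^2P,\dots$. It can be solved because $K$ is admissible, and line~2 is possible by Proposition~\ref{prop:M}(2).

The fields $K$ and $F$ are linearly disjoint over~$C$. Hence $\sum f_kw_k$, with $f_k\in F$, lies in $K[\lambda]$ only if all $f_k$ are polynomials. Thus $\mathcal S_j(L_1,L)$ is identified with $JF^r\cap C[\lambda]^{nd}$, and the first $r$ columns of $J_1$ form a basis of this module.

By~\eqref{eq:action}, the four questions concern $\mathcal S_1(L,L)$, $\mathcal S_1(L_1,L)$, $\mathcal S_2(L,L)$ and $\mathcal S_1(L-c,L)$, respectively.
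\end{proof}

\section{Solving problem {\bf (E)}}\label{sec:E}

In this section $K=C(X)$, where $X$ is a smooth projective curve. Theorem~\ref{thm:C} tests any given step, so we need a finite list of candidates.

Fix a nonempty finite set $S\subset X$ such that, on $U=X\setminus S$, the vector field $\partial$ is regular and nowhere zero, the coefficients of $L$ are regular, and its leading coefficient is a unit. At each $z\in S$ fix a local parameter $t=t_z\in K$, and put $\theta=t\,d/dt$.

\subsection{Shifts and local exponents}\label{ssec:shifts}
Let $\sigma_c$ be the substitution $\lambda\mapsto\lambda+c$. A \emph{$c$-map} is a matrix $\Phi\in\Mat_n(K(\lambda))$ such that
\begin{equation}\label{eq:cmap}
\Phi'+A\Phi-\Phi\,\sigma_c(A)=0.
\end{equation}
It represents a morphism from the module of $L-\lambda-c$ to $M$, and its first column is an element of $M$ killed by $L-\lambda-c$. By Proposition~\ref{prop:M}, we have $c\in\Ev(L)$ if and only if there is a nonzero $c$-map, and such a map is invertible. Neither it nor its inverse has poles on $U$, where the system is regular.

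If $\Phi$ is a nonzero $c$-map and $\Psi$ is a $c'$-map, then $\Phi\,\sigma_c(\Psi)$ is a $(c+c')$-map and $\sigma_{-c}(\Phi^{-1})$ is a $(-c)$-map. Hence $\Ev(L)$ is a group.

We recall the formal classification of differential modules~\cite[Chap.~3]{vdPS}. After a finite extension of $F$ and the adjunction of $t^{1/n!}$, the completion of $M$ at $z$ is a direct sum of modules with connection $\theta+q+R$. Here $q$ is a polynomial in $t^{-1/n!}$ without constant term, and $R$ is a constant matrix with a single eigenvalue~$r$.

We first remove the ramification. Let $K'=K(h^{1/n!})$, where $h\in K$ has a simple zero at each point of~$S$. Then
\begin{equation}\label{eq:cover}
n!\,\Ev_{K'}(L)\subset\Ev_K(L)\subset\Ev_{K'}(L).
\end{equation}
Indeed, a nonzero eigenspace of $\ad L$ in $K'\langle\partial\rangle$ contains an eigenvector $P$ for the cyclic Galois group of $K'/K$, and $P^{n!}$ has coefficients in~$K$.

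\emph{Until Section~\ref{ssec:proofE} we replace $K$ by $K'$, and choose $S$ and the $t_z$ anew.} No root of $t$ is then needed. The \emph{generalized exponents} $q+r$ at $z$ are well defined modulo $\Z$ and are computable~\cite{vanHoeij}.

\begin{proposition}\label{prop:necessary}
Assume $\Ev(L)\neq0$. Then:
\begin{enumerate}
\item $Z(L)=C[L]$;
\item every generalized exponent is of the form $q+a\lambda+b$, with $q\in t^{-1}C[t^{-1}]$ and $a,b\in C$;
\item $n!\,ac\in\Z$ for all these $a$ and all $c\in\Ev(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be a nonzero $c$-map with $c\neq0$. The map $\Theta\mapsto\Phi\,\sigma_c(\Theta)\Phi^{-1}$ is an automorphism of the field $\End(M)$ that extends~$\sigma_c$. So the finite set of branch points of $\End(M)/F$ in the affine line is stable under translation by $c$, and must be empty. As the affine line is simply connected, $\End(M)=F$. This proves (1).

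Extend $\sigma_c$ to an algebraic closure of~$F$. It permutes the generalized exponents at $z$ modulo $\Z$, and there are at most $n$ of them. Hence $\sigma_c^{n!}$ fixes $q$ and sends $r$ to $r+j$ for some $j\in\Z$. An algebraic function fixed by $\sigma_c^{n!}$ is constant, since the coefficients of its minimal polynomial are periodic rational functions. Applying this to the coefficients of $q$ and to $r-j\lambda/(n!\,c)$ gives (2) and (3).
\end{proof}

From now on we assume (1) and (2), and we call $a$ the \emph{drift} of the exponent.

\subsection{Lattices}\label{ssec:lattices}
At each $z$, choose the exponents so that two values of $r$ that differ by an integer are equal. The exponents are defined over $F$, and hence so are the generalized kernels of the operators $\nabla_\theta-q-r$. Bases of these kernels together form a basis over $F((t))$ in which the connection is $\theta+Q+R$. The matrices $Q$ and $R$ are block diagonal. On each block, $Q$ is a scalar $q$ and $R-r$ is nilpotent.

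Truncating the change of basis gives a matrix $G_z^0$ of Laurent polynomials that brings the connection to the form
\[
\theta+Q+R+tB,\qquad B\in\Mat_n(F[[t]]).
\]
Such $G^0_z$, $Q$ and $R$ can be computed, if only by exhaustive search.

Group the blocks according to their drift. Call a matrix \emph{split} if it is block diagonal for this coarser decomposition, and \emph{mixed} if its diagonal blocks are zero. When $ac\in\Z$ for all drifts $a$, let $\Lambda_z^c$ be the split matrix equal to the scalar $t^{ac}$ on the block of drift~$a$.

\begin{definition}
A subring $\cO\subset F$ is \emph{adapted} if, at each $z\in S$:
\begin{itemize}
\item $G_z^0\in\GL_n(\cO((t)))$, and $Q$, $R$, $B$ and the exponents have coefficients in~$\cO$;
\item the coefficient of the most polar term of each nonzero $q-q'$ is a unit;
\item $m+r-r'$ is a unit whenever $m\in\Z$ and $r,r'$ have different drifts.
\end{itemize}
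Here $\cO((t))=\cO[[t]][t^{-1}]$. The field $F$ itself is adapted.
\end{definition}

\begin{lemma}\label{lem:local}
There is a matrix $G_z$, lying in $G_z^0\,(1+t\Mat_n(\cO[[t]]))$ for every adapted $\cO$, with the following properties.
\begin{enumerate}
\item In the basis $G_z$ the connection is $\theta+H$, where $H=Q+R+O(t)$ is split.
\item Over any algebra over an adapted ring, the map $Y\mapsto\theta Y+[H,Y]$ is bijective on mixed matrices of Laurent series, and its inverse does not lower the $t$-adic order.
\item If $ac\in\Z$ for all drifts $a$ and $\Phi$ is a nonzero $c$-map, then
\begin{equation}\label{eq:Phiz}
\Phi_z\coloneqq G_z^{-1}\,\Phi\,\sigma_c(G_z)
\end{equation}
is split and lies in $\Lambda_z^c\,\GL_n(F[[t]])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal LY=\theta Y+[Q+R,Y]$, and consider a block joining exponents $q+r$ and $q'+r'$ of different drifts. If $q=q'$, then $\mathcal L$ acts on the coefficient of $t^m$ as the unit $m+r-r'$ plus a nilpotent map. If $q\neq q'$, then $(q-q')^{-1}\mathcal L$ is the identity plus a map that raises the order. So $\mathcal L$ is bijective on mixed matrices, and $\mathcal L^{-1}$ does not lower the order.

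We look for $G_z=G_z^0(1+Y)$, with $Y$ mixed and divisible by $t$, and for $H=Q+R+tB_1$ with $B_1$ split. The gauge equation amounts to
\[
B_1=(B+BY)_{\rm split},\qquad
Y=\mathcal L^{-1}\bigl(tYB_1-t(B+BY)_{\rm mixed}\bigr).
\]
The right side of the second equation is a $t$-adic contraction in~$Y$. Its fixed point has coefficients in every adapted ring. This proves (1). Part (2) follows, since the map there differs from $\mathcal L$ by $Y\mapsto t[B_1,Y]$.

For (3), we have $\theta\Phi_z+H\Phi_z-\Phi_z\sigma_c(H)=0$. As $H$ is split, the block $Y$ of $\Phi_z$ joining drifts $a$ and $a'$ satisfies this equation separately. Suppose that $Y\ne0$ has order~$m$. Its components with $q\neq q'$ have order greater than~$m$. A component with $q=q'$ can have order $m$ only if
\[
m+(a\lambda+b)-(a'\lambda+a'c+b')=0.
\]
This forces $a=a'$ and $b-b'\in\Z$, hence $b=b'$ and $m=ac$. So $\Phi_z$ is split, and its block of drift $a$ has order~$ac$. The same argument shows that the inverse of this block has order~$-ac$.
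\end{proof}

\begin{corollary}\label{cor:drift}
If $\Ev(L)\neq0$, the drifts span a $\mathbb Q$-vector space of dimension exactly one.
\end{corollary}

\begin{proof}
The dimension is at most one by Proposition~\ref{prop:necessary}(3). Suppose that all drifts vanish. Lemma~\ref{lem:local}(3) then bounds the poles of all $c$-maps independently of~$c$. So there is a $C$-space $W\subset K$, of finite dimension $w$, such that every eigenvector of $\ad L$ lies in $(W\otimes C[\lambda])^n$.

On this module, $(L-\lambda-c)\cdot P=0$ is a linear system in $nw$ unknowns, with coefficients of degree at most one in~$\lambda$. For $c\in\Ev(L)$, Cramer's rule gives a nonzero solution of degree at most~$nw$. A space of finite dimension over $C$ thus contains eigenvectors for infinitely many eigenvalues, which is impossible.
\end{proof}

Multiplying $L$ by a constant, we may therefore assume that \emph{the drifts are integers, not all zero}.

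For $j\in\Z$, let $E(j)$ be the vector bundle on $X_F$ that is trivial on $U$, with our basis of $M$, and has the lattice $G_z\Lambda_z^jF[[t]]^n$ at each $z\in S$. Choose $s\geq1$ such that no $t^{s-1}Q$ has a pole. Since $\Lambda_z^j$ commutes with $H$, the connection is a map
\[
\nabla\colon E(j)\to E(j)\otimes\Omega^1(sS)\qquad\text{for every }j.
\]
The residue theorem, applied to $\det M$, gives $\sum_z\operatorname{tr}R\in\Z$. So the drifts, counted with multiplicity over all $z$, have sum zero. It follows that $\deg E(j)$ does not depend on~$j$.

\subsection{Good places}\label{ssec:places}
Let $k_0$ be a number field over which $X$, $\partial$, $L$, the points of $S$, the $t_z$, the exponents and the matrices $G_z^0,Q,R$ are defined. Fix a model $\cX$ of $X$ over its ring of integers.

A \emph{place} consists of a finite extension $k$ of $k_0$, the local ring $\fo$ of a finite prime of $k$, and an element $\lambda_0\in\fo$. We write $\pi$ for a uniformizer, $\FF$ for the residue field, and $p$ for its characteristic. Put
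\[
\cO_0=\fo[\lambda]_{(\pi,\lambda-\lambda_0)}.
\]
A bar denotes reduction modulo the maximal ideal of~$\cO_0$.

In characteristic $p$, the derivation $\partial^p$ equals $\alpha\partial$ for some function~$\alpha$. The action of the operator $\partial^p-\alpha\partial$ on a differential module is its \emph{$p$-curvature}. It is linear over functions and preserves every submodule.

\begin{definition}
A place is \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] We have $p\nmid n$, and $\cX$ is smooth and projective over~$\fo$. The points of $S$ extend to disjoint sections with local equations~$t_z$. On their complement $\cU$, the vector field $\partial$ is regular and nowhere zero, the coefficients of $L$ are regular, and its leading coefficient is a unit.
\item[(G2)] The ring $\cO_0$ is adapted. In particular, the $E(j)$ extend to bundles on~$\cX_{\cO_0}$.
\item[(G3)] Every horizontal endomorphism of $\bar E(0)$ is a scalar.
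\item[(G4)] At some $x_0\in\bar U(\FF)$, the characteristic polynomial of the $p$-curvature of $\bar M$ is irreducible over~$\FF$.
\end{enumerate}
\end{definition}

Each condition is a finite check. In (G2), only the class of $m$ modulo $p$ matters.

\begin{proposition}\label{prop:good}
There are good places of all but finitely many characteristics. At a good place, $\bar M$ is simple, and it remains simple when the constants are extended from $\FF$ to a rational function field~$\FF(\mu)$.
\end{proposition}

\begin{proof}
Fix a prime of $k_0$ outside a suitable finite set, so that (G1) holds. Condition (G2) excludes the zeros and poles of finitely many rational functions of~$\bar\lambda_0$. It also excludes the values for which $(a-a')\bar\lambda_0+b-b'\in\FF_p$ with $a\neq a'$. This is a finite subset of~$\overline{\FF}_p$.

The bundle $E(0)$ is defined by the $G_z^0$ alone. So it extends over a dense open subset of the affine $\lambda$-line over the integers of~$k_0$. After shrinking this subset, the horizontal endomorphisms on each fibre are the kernel of a matrix of constant rank. Generically they are scalars, because $Z(L)=C[L]$. Hence (G3) also excludes only finitely many values of~$\bar\lambda_0$.

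For (G4), reduce modulo the prime but keep $\lambda$ as a variable. After enlarging the finite field, choose a rational point $x_0$ of~$\bar U$. Let $\chi(\lambda,y)$ be the characteristic polynomial of the $p$-curvature at $x_0$, and let $\ell$ be the value there of the leading coefficient of~$L$. Filter the operators by their order. On the associated graded module, with $\xi$ the symbol of $\partial$, the variable $\lambda$ acts as $\ell\xi^n$ and the $p$-curvature acts as~$\xi^p$. Since $p\nmid n$,
\[
\chi(\lambda,y)=y^n-(\lambda/\ell)^p+(\text{terms }\lambda^iy^j\text{ with }ni+pj<np).
\]
The Newton polygon at $\lambda=\infty$ is one segment of slope $p/n$. So $\chi$ is irreducible over $\overline{\FF}_p((1/\lambda))$, with tame cyclic splitting field, and its geometric Galois group contains an $n$-cycle.

Enlarge the finite field so that the arithmetic and geometric Galois groups agree. By Chebotarev's theorem for function fields~\cite[\S6.4]{FJ}, in every sufficiently large finite extension $\FF$, the polynomial $\chi(\bar\lambda_0,y)$ is irreducible for a proportion of the $\bar\lambda_0\in\FF$ that is bounded away from zero. Choose such a value outside the excluded set, then choose $k$ with residue field $\FF$ and a lift~$\lambda_0$. This place is good.

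Finally, a proper nonzero submodule of $\bar M$ over $\FF(\mu)$ gives a proper monic factor of the characteristic polynomial of the $p$-curvature. The coefficients of this factor are regular on $\bar U$, by normality. Evaluating at $x_0$ contradicts (G4), since an irreducible polynomial over $\FF$ stays irreducible over~$\FF(\mu)$.
\end{proof}

\subsection{Lifting}\label{ssec:lifting}
Fix a good place. Write $\lambda=\lambda_0+\pi\mu$ and put $\cO=\fo[\mu]_{(\pi)}$. This discrete valuation ring has fraction field $k(\lambda)$ and residue field $\kappa=\FF(\mu)$. It dominates $\cO_0$, so it is adapted, and the reductions of our data modulo $\pi$ are the barred objects extended to~$\kappa$. For $N\in p^2\Z$ we have $\sigma_N(\mu)=\mu+N/\pi$. Thus $\sigma_N$ preserves $\cO$, fixes $\pi$, and acts trivially on~$\kappa$.

Put $\cO_d=\cO/\pi^d$ for $d\geq1$, and let $\cO_d[\cU]$ be the coordinate ring of the affine scheme~$\cU_{\cO_d}$. Let $\fG_d$ be the set of pairs $(N,\Phi)$ such that:
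\begin{itemize}
\item $N\in p^2\Z$, and $\Phi\in\GL_n(\cO_d[\cU])$ satisfies \eqref{eq:cmap} with $c=N$;
\item each $\Phi_z$, defined by \eqref{eq:Phiz}, is split and lies in $\Lambda_z^N\GL_n(\cO_d[[t]])$.
\end{itemize}
This is a group under $(N,\Phi)(N',\Psi)=(N+N',\Phi\,\sigma_N(\Psi))$. We call $N$ the \emph{step} and omit it from the notation.

\begin{lemma}\label{lem:finite}
The elements of step zero in $\fG_d$ are scalars. The group $\fG_1$ contains a computable element $f$ of positive step that is defined over~$\FF$.
\end{lemma}

\begin{proof}
By (G3), a horizontal endomorphism of $E(0)$ modulo $\pi^d$ is scalar modulo~$\pi$. Subtracting a lift of this scalar and dividing by $\pi$ gives a horizontal endomorphism modulo~$\pi^{d-1}$. The first claim follows by induction.

Let $E'$ be a proper nonzero term of the Harder--Narasimhan filtration of~$\bar E(j)$. Since $\bar M$ is simple, $\nabla$ induces a nonzero linear map
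\[
E'\to(\bar E(j)/E')\otimes\Omega^1(sS).
\]
So consecutive slopes of this filtration differ by at most $\deg\Omega^1(sS)$. The rank and degree of $\bar E(j)$ are fixed, so these bundles form a bounded family. Over the finite field $\FF$ they fall into finitely many isomorphism classes, and each carries finitely many connections with poles bounded by~$sS$.

Hence there are $i<j$ in $p^2\Z$ and a horizontal isomorphism $f\colon\bar E(i)\to\bar E(j)$. Each $f_z$ is split by Lemma~\ref{lem:local}(2), so $f$ is an element of $\fG_1$ of step $j-i$. To find such an element, compute the horizontal maps $\bar E(0)\to\bar E(N)$ for $N=p^2,2p^2,\dots$ until a nonzero one appears. It is injective by simplicity, and bijective because the degrees agree.
\end{proof}

We now describe the obstruction to lifting from $\fG_d$ to~$\fG_{d+1}$. Let $\fd_z$ and $\fn_z$ be the spaces of endomorphisms that, in the basis $\bar G_z$, have power series entries and are respectively split and mixed. Consider families $(\omega,(h_z)_{z\in S})$, where $\omega$ is a matrix of regular $1$-forms on $\bar U$ and each $h_z$ is a matrix of Laurent series. Define
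\[
T=\frac{\{(\omega,(h_z))\mid\omega+\nabla h_z\in t^{-s}\fd_z\,dt\text{ for all }z\}}
{\{(\nabla g,(g_z-g))\mid g\text{ regular on }\bar U,\ g_z\in\fd_z\}}.
\]
We write $T_\FF$ or $T_\kappa$ according to the field of coefficients.

Conjugation by $\Lambda_z^N$ preserves $\fd_z$, although in general it does not preserve $\fd_z\oplus\fn_z$. This is the reason for using split matrices: the whole group $\fG_1$, with all its steps, acts on the single space $T_\kappa$ by conjugation.

\begin{lemma}\label{lem:T}
We have $T_\kappa=T_\FF\otimes\kappa$, and the dimension of $T_\FF$ is at most the computable integer
\[
\tau=h^1(\mathcal End\,\bar E(0))+h^0(\mathcal End\,\bar E(0)\otimes\Omega^1(sS)).
\]
\end{lemma}

\begin{proof}
Replacing $\fd_z$ by $\fd_z\oplus\fn_z$ in the definition of $T$ gives the first hypercohomology group $\mathbb H$ of the complex
\[
\mathcal End\,\bar E(0)\xrightarrow{\ \nabla\ }\mathcal End\,\bar E(0)\otimes\Omega^1(sS),
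\]
computed from $\bar U$ and the formal discs at~$S$. It has dimension at most $\tau$ and commutes with extension of the field. Taking the mixed parts of the forms $\omega+\nabla h_z$ gives a sequence
\[
0\to T\to\mathbb H\to\bigoplus_{z\in S}t^{-s}\fn_z\,dt/\nabla\fn_z.
\]
It is exact at $T$ because $\nabla$ is injective on~$\fn_z$. It is exact at $\mathbb H$ because mixed parts $\nabla\nu_z$, with $\nu_z\in\fn_z$, are removed by subtracting the coboundary $(0,(\nu_z))$.

By Lemma~\ref{lem:local}(2), $\nabla\fn_z$ contains $t^{-1}\fn_z\,dt$. So each summand on the right is the cokernel of a map of finite-dimensional spaces, $\fn_z/t^s\fn_z\to t^{-s}\fn_z\,dt/t^{-1}\fn_z\,dt$. These summands commute with extension of the field, and therefore so does~$T$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
There is a map $\delta\colon\fG_d\to T_\kappa$ such that $\Phi$ lifts to $\fG_{d+1}$ if and only if $\delta(\Phi)=0$. For the product in $\fG_d$ it satisfies
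\begin{equation}\label{eq:cocycle}
\delta(\Phi\Psi)=\delta(\Phi)+\bar\Phi\,\delta(\Psi)\,\bar\Phi^{-1},
\end{equation}
where $\bar\Phi$ is the image of $\Phi$ in~$\fG_1$.
\end{lemma}

\begin{proof}
Let $\Phi$ have step~$N$. Choose a lift $\tilde\Phi\in\GL_n(\cO_{d+1}[\cU])$ of $\Phi$. Independently, choose split lifts $\Theta_z\in\Lambda_z^N\GL_n(\cO_{d+1}[[t]])$ of the~$\Phi_z$. Let $\eta$ be the $1$-form dual to~$\partial$. Define $\omega$ and $h_z$ over $\kappa$ by
\begin{align*}
\bigl(\tilde\Phi'+A\tilde\Phi-\tilde\Phi\,\sigma_N(A)\bigr)\tilde\Phi^{-1}\,\eta&=\pi^d\omega,\\
G_z\Theta_z\,\sigma_N(G_z)^{-1}&=(1+\pi^dh_z)\,\tilde\Phi.
\end{align*}
Replacing $\tilde\Phi$ by $(1+\pi^dh_z)\tilde\Phi$ in the first line gives $\pi^d(\omega+\nabla h_z)$. In the basis $G_z$, this form is
\[
\bigl(\theta\Theta_z+H\Theta_z-\Theta_z\,\sigma_N(H)\bigr)\Theta_z^{-1}\,\frac{dt}t,
\]
which is split and has a pole of order at most~$s$. So $(\omega,(h_z))$ defines a class $\delta(\Phi)\in T_\kappa$.

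The other choices of lifts are obtained by left multiplication by $1+\pi^dg$ and $1+\pi^dg_z$, with $g$ regular on $\bar U$ and $g_z\in\fd_z$. This adds $(\nabla g,(g_z-g))$. Hence the class is well defined. It vanishes exactly when some choice gives $\omega=0$ and all $h_z=0$, that is, when some $\tilde\Phi$ lies in~$\fG_{d+1}$.

For a product, use the products of the lifts. Formula~\eqref{eq:cocycle} then follows from Leibniz's rule, because $\sigma_N$ acts trivially on $\pi^d\cO/\pi^{d+1}\cO$.
\end{proof}

With $f$ from Lemma~\ref{lem:finite} and $\tau$ from Lemma~\ref{lem:T}, define the \emph{period} of the good place to be the positive integer
\[
(\text{step of }f)\cdot|\GL_\tau(\FF)|.
\]

\begin{proposition}\label{prop:bound}
Let $N$ be the period of a good place of characteristic~$p$. If $\Ev(L)\neq0$, then $Np^e\in\Ev(L)$ for some $e\geq0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:necessary}(3), $\Ev(L)$ is a nonzero subgroup of~$\mathbb Q$. So it contains a positive multiple $c$ of~$N$. Write $c=Np^ej$ with $p\nmid j$, and put $N'=Np^e$.

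We first show that a nonzero $c$-map $\Phi$ has good reduction. As \eqref{eq:cmap} is linear and defined over $k$, we may take $\Phi$ defined over~$k$. Multiply it by a power of $\pi$, so that it is regular on $\cU_\cO$ and nonzero modulo~$\pi$. Its reduction is an endomorphism of $\bar M$ over $\kappa$, which has nonzero determinant by Proposition~\ref{prop:good}. By Lemma~\ref{lem:local}(3), the matrices $\Lambda_z^{-c}\Phi_z$ are split and have entries in $\cO((t))\cap F[[t]]=\cO[[t]]$.

Thus $\Phi$ is a morphism of bundles $\sigma_cE(0)\to E(c)$ on~$\cX_\cO$. On the special fibre it is an injection between bundles of the same rank and degree, hence an isomorphism. By properness it is an isomorphism on~$\cX_\cO$. So $\Phi$ defines compatible elements of all the~$\fG_d$.

Let $\Psi_1\in\fG_1$ be the power of $f$ that has step~$N'$. It acts trivially on $T_\kappa$, by Lemma~\ref{lem:T} and the definition of the period. Suppose that it has been lifted to $\Psi_d\in\fG_d$. The elements $\Psi_d^{\,j}$ and $\Phi$ of $\fG_d$ have the same step, so they differ by a scalar (Lemma~\ref{lem:finite}). Therefore $\Psi_d^{\,j}$ lifts to $\fG_{d+1}$, and \eqref{eq:cocycle} gives
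\[
0=\delta(\Psi_d^{\,j})=j\,\delta(\Psi_d).
\]
Since $p\nmid j$, the element $\Psi_d$ lifts as well.

We obtain a compatible system $(\Psi_d)$ of horizontal sections of the bundle $\mathcal H=\mathcal Hom(\sigma_{N'}E(0),E(N'))$. By the theorem on formal functions~\cite[III.11.1]{Hartshorne}, it is a nonzero horizontal element of $H^0(\cX_\cO,\mathcal H)\otimes_\cO\widehat\cO$. As $\widehat\cO$ is flat over $\cO$, the connection already has a nonzero kernel on $H^0(\cX_\cO,\mathcal H)$. An element of this kernel is an $N'$-map.
\end{proof}

\subsection{An algorithm for problem {\bf (E)}}\label{ssec:proofE}
We return to the original field~$K$.

\begin{algorithm}[ht]
\caption{Steps of ladder operators}\label{algo:E}
\begin{algorithmic}[1]
\Require $L\in K\langle\partial\rangle$ of order $n\geq1$, with $K$ the function field of a curve.
\Ensure $\rho\in C$ such that $\Ev(L)=\rho\Z$.
\State over $K'$ (Section~\ref{ssec:shifts}), compute $Z(L)$ and the generalized exponents
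\If{(1) or (2) of Proposition~\ref{prop:necessary} fails} \Return $0$ \EndIf
\If{the drifts do not span a line over $\mathbb Q$} \Return $0$ \EndIf
\State replace $L$ by $L/\gamma$, with $\gamma\in C^*$ chosen to make the drifts integers
\State let $a$ be the absolute value of a nonzero drift
\State find good places of characteristics $p_1\neq p_2$, and their periods $N_1,N_2$
\For{$c\in(n!\,a)^{-1}\Z$ with $0<c\leq n!\,N_1N_2$, in increasing order}
\If{$\mathcal S_1(L-c,L)\neq0$ over $K$} \Return $\gamma c$ \Comment{Algorithm~\ref{algo:C}} \EndIf
\EndFor
\State \Return $0$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:E}
Let $L$ be an operator of positive order over the function field of a curve over $\Qbar$, with any nonzero derivation. Then $\Ev(L)$ is a cyclic group, and Algorithm~\ref{algo:E} computes a generator. In particular, the existence of a ladder operator for $L$ is decidable.
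\end{theorem}

\begin{proof}
The two early exits are correct by \eqref{eq:cover}, Proposition~\ref{prop:necessary} and Corollary~\ref{cor:drift}. The search for good places and their periods ends by Proposition~\ref{prop:good} and Lemma~\ref{lem:finite}.

Suppose that $\Ev_K(L)\neq0$. Let $m$ be the positive generator of $\Ev_{K'}(L)\cap\Z$. By Proposition~\ref{prop:bound}, $m$ divides both $N_1p_1^{e_1}$ and $N_2p_2^{e_2}$ for some $e_1,e_2$. The part of $m$ prime to $p_1$ therefore divides $N_1$, and its $p_1$-part divides~$N_2$. So $m$ divides~$N_1N_2$. By \eqref{eq:cover} and Proposition~\ref{prop:necessary}(3),
\[
n!\,N_1N_2\,\Z\subset\Ev_K(L)\subset(n!\,a)^{-1}\Z.
\]
The loop thus finds the positive generator of $\Ev_K(L)$, and the factor $\gamma$ undoes the rescaling. If $\Ev_K(L)=0$, every test fails and the output is~$0$.
\end{proof}

\subsection{Separable Hamiltonians}
Let $L_1\in\cD_1$ and $L_2\in\cD_2$ be operators as in Theorem~\ref{thm:E}. The operator $L_1\otimes1+1\otimes L_2$ commutes with $C[L_1]\otimes C[L_2]$. The existence of further integrals is the question of superintegrability for separable systems. The constructions of integrals in the next proof are standard, see~\cite{MSW}.

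\begin{corollary}
One can decide whether $L_1\otimes1+1\otimes L_2$ commutes with an element of $\cD_1\otimes_C\cD_2$, of any order, outside $C[L_1]\otimes C[L_2]$.
\end{corollary}

\begin{proof}
We claim that this happens exactly when one of three decidable conditions holds:
\begin{enumerate}
\item[(i)] $Z(L_i)\neq C[L_i]$ for some $i$;
\item[(ii)] $N(L_i)\neq Z(L_i)$ for both $i$;
\item[(iii)] $\Ev(L_1)\cap\Ev(L_2)\neq0$.
\end{enumerate}
Write $d_i=\ad L_i$. Condition (i) is clearly sufficient. Under (ii), take $w_1\otimes d_2w_2-d_1w_1\otimes w_2$, where $d_i^2w_i=0\neq d_iw_i$. Under (iii), take the tensor product of ladder operators of opposite steps.

Conversely, write a commuting element as $\sum v_j\otimes w_j$, with both families linearly independent. The relation $\sum d_1v_j\otimes w_j=-\sum v_j\otimes d_2w_j$ shows that their spans are stable under $d_1$ and $d_2$, and that the two matrices are negative transposes of each other. A nonzero eigenvalue gives (iii), and a nonzero nilpotent matrix gives (ii). If the matrices vanish, the element lies in $Z(L_1)\otimes Z(L_2)$.
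\end{proof}

\section{Solving problem {\bf (W)}}\label{sec:W}

Let $u\in A_1$ have total degree $n\geq1$. Automorphisms of $A_1$ preserve the Dixmier classes. After a substitution $x\mapsto x+\gamma\partial$, we may therefore assume that $u$ has order $n$ and constant leading coefficient.

The system attached to $(u-c-\lambda)^j\cdot P=0$ then has coefficients in $C[x,\lambda]$, so its rational solutions are polynomial in~$x$. Hence the kernels of $(\ad u-c)^j$ in $A_1$ and in $C(x)\langle\partial\rangle$ coincide. Theorems~\ref{thm:C} and~\ref{thm:E} thus separate $\Delta_1\cup\Delta_2$, $\Delta_3\cup\Delta_4$ and~$\Delta_5$. The next proposition separates the remaining classes.

\begin{proposition}\label{prop:weyl}
Let $g$ be $x$ or $\partial$.
\begin{enumerate}
\item If $g\in N(u)$, then $(\ad u)^{n+1}g=0$.
\item If $\Ev(u)=\rho\Z\neq0$ and $g\in D(u)$, then $\prod_{j=-n}^n(\ad u-j\rho)\,g=0$.
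\end{enumerate}
\end{proposition}

\begin{proof}
The automorphism $(x,\partial)\mapsto(\partial,-x)$ preserves the total degree, so it suffices to treat $g=x$ for an arbitrary $u$ of total degree~$n$. The case $u\in C[x]$ is trivial. Otherwise $C(x)\langle\partial\rangle$ has rank at most $n$ over $C(x)[\lambda]$. So any $w_0,\dots,w_n\in A_1$ satisfy a relation
\begin{equation}\label{eq:relation}
\sum_{i\geq0}\sum_{j=0}^nx^i\,w_j\,f_{ij}(u)=0
\end{equation}
with polynomials $f_{ij}$ that are not all zero.

(1) For nonzero $v\in N(u)$, let $\nu(v)$ be the largest $i$ with $(\ad u)^iv\neq0$. Since $A_1$ is a domain, Leibniz's rule gives $\nu(vw)=\nu(v)+\nu(w)$. Suppose that $m=\nu(x)>n$, and take $w_j=(\ad u)^{m-j}x$, so that $\nu(w_j)=j$. The nonzero terms of \eqref{eq:relation} have the distinct values $\nu=im+j$, so they cannot cancel.

(2) For nonzero $v\in D(u)$, let $\nu(v)$ be the largest $i$ such that $v$ has a nonzero component of eigenvalue~$i\rho$. This function is again additive. Taking for $w_j$ an eigenvector of eigenvalue $j\rho$, the same argument gives $\nu(x)\leq n$. Replacing $\rho$ by $-\rho$ bounds the components of $x$ on the other side.
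\end{proof}

\begin{algorithm}[ht]
\caption{Dixmier class}\label{algo:W}
\begin{algorithmic}[1]
\Require $u\in A_1$ of total degree $n\geq1$.
\Ensure The class $\Delta_i$ containing $u$.
\State apply $x\mapsto x+\gamma\partial$ so that $u$ has order $n$
\If{$(\ad u)^{n+1}$ kills $x$ and $\partial$} \Return $\Delta_1$ \EndIf
\If{$\mathcal S_2(u,u)\neq\mathcal S_1(u,u)$} \Return $\Delta_2$ \Comment{Algorithm~\ref{algo:C}} \EndIf
\State compute $\rho$ with $\Ev(u)=\rho\Z$ \Comment{Algorithm~\ref{algo:E}}
\If{$\rho=0$} \Return $\Delta_5$ \EndIf
\If{$\prod_{j=-n}^n(\ad u-j\rho)$ kills $x$ and $\partial$} \Return $\Delta_3$ \EndIf
\State \Return $\Delta_4$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:W}
Algorithm~\ref{algo:W} determines the Dixmier class of any nonconstant element $u$ of the first Weyl algebra over~$\Qbar$. Moreover, one can compute its centralizer and decide whether $[u,y]=1$ has a solution $y\in A_1$.
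\end{theorem}

\begin{proof}
Both $N(u)$ and $D(u)$ are subalgebras, so each equals $A_1$ exactly when it contains $x$ and~$\partial$. By Proposition~\ref{prop:weyl}, the tests for $\Delta_1$ and $\Delta_3$ are correct. The other tests decide whether $N(u)\neq Z(u)$ and whether $D(u)\neq Z(u)$.

The centralizer is $\mathcal S_1(u,u)$. A solution of $[u,y]=1$ lies in $\mathcal S_2(u,u)$. Since $\ad u$ is right $C[u]$-linear, its existence is a linear problem over $C[\lambda]$ in a basis of that module.
\end{proof}

\begin{exa}
The three classes $\Delta_2$, $\Delta_4$ and $\Delta_5$ already occur among the operators $u=f(x)\partial$. When $\deg f\geq2$, the polynomials $(\ad u)^jx$ have increasing degrees, which excludes $\Delta_1$ and~$\Delta_3$.

For $f=x^2$ we have $[u,x\partial]=-u$, so $u\in\Delta_2$. For $f=x^2+x$ we have $[u,x^2\partial]=x^2\partial$, so $u\in\Delta_4$.

Now take $f=x(x-1)(x-\sqrt2)$. Here $M=C(x,\lambda)$, and $\ad u$ acts on it by $y\mapsto fy'$. The residues of $1/f$ at $0$ and $1$ are $1/\sqrt2$ and $1/(1-\sqrt2)$. They are nonzero, so $fy'=1$ has no rational solution. Their ratio is irrational, so $fy'=cy$ has no nonzero rational solution for $c\neq0$. Hence $u\in\Delta_5$.
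\end{exa}

\begin{thebibliography}{99}

\bibitem{Amitsur} S.~A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. \textbf{8} (1958), 1--10.

\bibitem{Bavula} V.~V. Bavula, \emph{Dixmier's Problem 5 for the Weyl algebra}, J. Algebra \textbf{283} (2005), 604--621.

\bibitem{BEG} A.~Braverman, P.~Etingof and D.~Gaitsgory, \emph{Quantum integrable systems and differential Galois theory}, Transform. Groups \textbf{2} (1997), 31--56; arXiv:alg-geom/9607012.

\bibitem{BC} J.~L. Burchnall and T.~W. Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) \textbf{21} (1923), 420--440.

\bibitem{Dixmier} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{Fakhruddin} N.~Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001), 173--178.

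\bibitem{FJ} M.~D. Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{GW} F.~Gesztesy and R.~Weikard, \emph{Picard potentials and Hill's equation on a torus}, Acta Math. \textbf{176} (1996), 73--107.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{vanHoeij} M.~van Hoeij, \emph{Formal solutions and factorization of differential operators with power series coefficients}, J. Symbolic Comput. \textbf{24} (1997), 1--30.

\bibitem{JM} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients.~II}, Physica D \textbf{2} (1981), 407--448.

\bibitem{JR} A.~Jim\'enez-Pastor and S.~L. Rueda, \emph{Effective computation of centralizers of ODOs}, arXiv:2505.01289 (2025).

\bibitem{JR2} A.~Jim\'enez-Pastor and S.~L. Rueda, \emph{Gr\"obner bases of Burchnall--Chaundy ideals for ordinary differential operators}, arXiv:2602.11402 (2026).

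\bibitem{Joseph} A.~Joseph, \emph{The Weyl algebra---semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975), 597--615.

\bibitem{MSW} I.~Marquette, M.~Sajedi and P.~Winternitz, \emph{Two-dimensional superintegrable systems from operator algebras in one dimension}, arXiv:1810.05793 (2018).

\bibitem{PRZ} E.~Previato, S.~L. Rueda and M.-A. Zurro, \emph{Commuting ordinary differential operators and the Dixmier test}, SIGMA \textbf{15} (2019), 101; arXiv:1902.01361.

\bibitem{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Risch} R.~H. Risch, \emph{The solution of the problem of integration in finite terms}, Bull. Amer. Math. Soc. \textbf{76} (1970), 605--608.

\bibitem{Singer91} M.~F. Singer, \emph{Liouvillian solutions of linear differential equations with Liouvillian coefficients}, J. Symbolic Comput. \textbf{11} (1991), 251--273.

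\bibitem{Singer96} M.~F. Singer, \emph{Testing reducibility of linear differential operators: a group theoretic perspective}, Appl. Algebra Engrg. Comm. Comput. \textbf{7} (1996), 77--104.

\bibitem{Zhang} C.~Zhang, \emph{On solvable elements in the Weyl algebra}, arXiv:1703.04076 (2017).

\end{thebibliography}

\end{document}
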